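\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\code}{\operatorname{code}}
\newcommand{\case}[1]{\smallskip\par\noindent{\em Case #1:~}}

\title{Good Covers in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of open sets is a {\em good cover} if every nonempty intersection
of its members is contractible.  Tancer and Tonkonog showed that no
algorithm recognizes the nerves of good covers in $\R^d$ when $d\geq5$.
We settle the planar case: there the problem is decidable, and in fact
NP-complete.  The same holds when we prescribe exactly which combinations
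of sets occur at a point, or impose arbitrary Boolean constraints on the
sets.  The upper bounds follow from a characterization of planar good
covers by small plane graphs.
\end{abstract}

\section{Introduction}

\subsection{Motivation and Definition}

Imagine $n$ sensors in a flat field, each responding to its own region.
We cannot see the regions, but we are handed a list of all the
combinations of sensors that respond together at some spot.  We expect
each region to be one piece without holes, and we expect the same of every
overlap.  Is the list consistent with this expectation?  And if it is, how
complicated must the regions be?

\begin{definition}
Let $U_1,\ldots,U_n$ be open subsets of $\R^d$, and for nonempty
$\sigma\subseteq[n]=\{1,\ldots,n\}$ let
$U_\sigma=\bigcap_{i\in\sigma}U_i$.  The family is a {\em good cover} if
every $U_\sigma$ is empty or contractible.
\begin{enumerate}
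\item Its {\em nerve} is the simplicial complex formed by those $\sigma$
  with $U_\sigma\neq\emptyset$.
\item The {\em word} of a point $p$ is $w(p)=\{i : p\in U_i\}$.  The
  {\em code} of the family is the set of all nonempty words of points.
\end{enumerate}
We use the terms nerve, word, and code for families of closed sets too.
\end{definition}

The code determines the nerve, whose {\em facets} (maximal members) are
the maximal words.  Open convex sets always form a good cover.  Good
covers are strictly more general: Tancer~\cite{T12} found one in the plane
whose nerve is not the nerve of any family of planar convex sets.

Which complexes are nerves of good covers in $\R^d$?  For $d=1$ the sets
are intervals, and this is the interval graph problem.  For each $d\geq5$,
Tancer and Tonkonog~\cite{TT13} proved that it is undecidable; their
theorem leaves the plane open.  Codes of good covers arise in the study of
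neural place fields, and Chen, Frick, and Shiu~\cite{CFS19} proved that
recognizing them is undecidable when the dimension is unrestricted.  We
know of no earlier decision procedure in the plane, either for nerves or
for codes.

Two neighboring planar problems are known to be decidable.  Bukh and
Jeffs~\cite{BJ23} gave an algorithm for the codes of convex sets, by
bounding the number of corners that the sets need.  Schaefer, Sedgwick,
and \v{S}tefankovi\v{c}~\cite{SSS03} showed that intersection graphs of
curves (string graphs) are recognizable in NP, although the curves may
need exponentially many crossings~\cite{KM91}.  Neither result covers our
problem.  Our regions need not be convex, and we cannot simply replace
them by curves that are allowed to cross.  Each crossing creates a new
piece of some intersection; that piece must be connected to the rest of
the intersection, and the connection may create further crossings.

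{}From now on, all good covers lie in the plane.

\subsection{Examples}\label{subsec:examples}

Here we abbreviate the word $\{1,2\}$ as $12$.

First, take $n$ lines in general position, and widen them into thin
strips.  This is a good cover whose nerve is the complete graph $K_n$.  So
a nerve may be far from planar.

Second, consider the list $\{12,13\}$.  It is not the code of a good
cover, because the connected set $U_1$ would be the disjoint union of the
nonempty open sets $U_2$ and $U_3$.  If we add the word $1$, then a disc
containing two disjoint discs realizes the list.  So the nerve may force
some non-maximal words into the code.

Third, consider the complex with facets $123$, $124$, $134$, and $234$.
In space it is realized by thickening the four faces of a tetrahedron.  In
the plane it is impossible, by Helly's topological theorem.  We will see
this again at the end of Section~\ref{subsec:char}.

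\subsection{Summary of Results}

In Section~\ref{sec:fund} we characterize good covers by plane graphs,
called witnesses (Theorem~\ref{thm:main}).  For a nerve the witness has
just one vertex per facet, and for a code it has one vertex per word.  We
assume nothing about the boundaries of the open sets.  It follows that a
realizable code with $m$ words can be realized on a triangulation with
$O(m)$ triangles (Corollary~\ref{cor:size}).

In Section~\ref{sec:recog} we show that it is NP-complete to recognize
nerves of good covers, to recognize their codes, and to decide whether
some good cover satisfies a given Boolean formula
(Theorem~\ref{thm:npc}).  The main point is membership in NP.  Hardness is
to be expected from the reductions known for string graphs and convex
sets~\cite{K91,T13}; we include a direct proof, which needs at most three
regions at any point.

Some of our tools have been used before.  Chen, Grigni, and
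Papadimitriou~\cite{CGP} put map graphs in NP by drawing a planar witness
through chosen contact points, removing its redundant parts, and
thickening it back into regions; their regions have disjoint interiors.
The first condition on our witness says that it is a planar support of a
hypergraph, a notion due to Johnson and Pollak~\cite{JP87}.  Raman and
Ray~\cite{RR20} construct planar supports for non-piercing regions.
Holding one point per word fixed while the regions are simplified is also
the first step in~\cite{BJ23}.  Finally, the fact that certain words are
forced (Fact~\ref{fac:mand}) comes from Giusti and Itskov~\cite{GI14} and
Curto et al.~\cite{C17}.

\section{Good Cover Fundamentals}\label{sec:fund}

\subsection{A Characterization}\label{subsec:char}

Our plane graphs are drawn in $\R^2$ with polygonal edges, and they need
not be connected.  The {\em cells} of a plane graph are its vertices, its
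open edges, and its faces; they partition the plane.  A point is
{\em inside} a cycle if it lies in the bounded component of the cycle's
complement.

\begin{definition}
Let $P$ be a set of nonempty subsets of $[n]$, and let $W$ be a simple
plane graph with vertex set $P$.  For nonempty $\sigma\subseteq[n]$, let
$W_\sigma$ be the subgraph induced by the vertices that contain $\sigma$;
we write $W_i$ for $W_{\{i\}}$.  We call $W$ a {\em witness} on $P$ if:
\begin{itemize}
\item[\rm(W1)] Every $W_\sigma$ is empty or connected.
\item[\rm(W2)] For every $i$, each vertex inside a cycle of $W_i$ belongs
  to $W_i$.
\end{itemize}
The {\em word} of a vertex $x$ is $x$ itself, the word of an edge $xy$ is
$x\cap y$, and the word of a face is the set of those $i$ such that the
face is inside a cycle of $W_i$.  We let $\code(W)$ be the set of nonempty
words of cells.
\end{definition}

We will use the nerve theorem in the following form~\cite{B95}.  Suppose a
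finite family consists of open subsets of the plane, or of subcomplexes of
a finite simplicial complex.  If all its nonempty intersections are
contractible, then its union is homotopy equivalent to its nerve.

For a member $\rho$ of a complex $K$, the {\em link} of $\rho$ is the
complex of nonempty sets $\tau$ with $\tau\cap\rho=\emptyset$ and
$\tau\cup\rho\in K$.  We say that $\rho$ is {\em mandatory} if its link is
not contractible, and we let $M(K)$ be the set of mandatory members.  An
empty link is not contractible, and so every facet is mandatory.

\begin{fact}[\cite{GI14,C17}]\label{fac:mand}
If a good cover has nerve $K$ and code $C$, then $M(K)\subseteq C$.
\end{fact}
\begin{proof}
Suppose $\rho\in K\setminus C$.  Then the sets $U_{\rho\cup\{j\}}$ with
$j\notin\rho$ have union $U_\rho$, which is contractible.  Their nerve is
the link of $\rho$, so the link is contractible as well.
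\end{proof}

\begin{theorem}\label{thm:main}
The following statements hold:
\begin{enumerate}
\item If $W$ is a witness on $P$, then $\code(W)$ is the code of a good
  cover by bounded sets.  The facets of its nerve are the maximal members
  of $P$.
\item Suppose a good cover has nerve $K$ and code $C$, and $P\subseteq C$
  contains all facets of $K$.  Then there is a witness $W$ on $P$ with
  $\code(W)=P\cup M(K)$.  In particular,
  $P\subseteq\code(W)\subseteq C$.
\end{enumerate}
\end{theorem}

We prove Statement~1 in Section~\ref{subsec:tocover} and Statement~2 in
Section~\ref{subsec:towitness}.  By taking $P$ to be either the set of
facets or the entire code, we get the characterization:

\begin{corollary}\label{cor:char}
A complex is the nerve of a good cover if and only if there is a witness
on its set of facets.  A set $C$ is the code of a good cover if and only
if there is a witness $W$ on $C$ with $\code(W)=C$.
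\end{corollary}

The theorem also shows that the mandatory words are the only ones we
cannot discard:

\begin{corollary}
Suppose a good cover has nerve $K$ and code $C$.  Then every $C'$ with
$M(K)\subseteq C'\subseteq C$ is the code of a good cover.
\end{corollary}

Now recall the third example of Section~\ref{subsec:examples}.  Any two of
its facets share a pair of indices that lies in no other facet, so (W1)
forces the witness to be $K_4$.  In a drawing of $K_4$, some vertex $x$ is
inside the triangle formed by the other three.  That triangle is $W_i$,
where $i$ is the index missing from $x$.  This violates (W2).

\subsection{From a Witness to a Cover}\label{subsec:tocover}

We first note that closed polygonal sets can be made open.

\begin{lemma}\label{lem:thicken}
Let $\Delta$ be a triangulation of a triangle, and let $D_1,\ldots,D_n$ be
subcomplexes of $\Delta$ lying in the interior of the triangle.  Suppose
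every nonempty intersection $D_\sigma$ is contractible.  Then there is a
good cover with the same code, whose sets are unions of open simplices of
the barycentric subdivision of $\Delta$.
\end{lemma}
\begin{proof}
Give each vertex of the subdivision its word with respect to
$D_1,\ldots,D_n$.  These words include all the words of that family, since
the word is constant on each open simplex of $\Delta$.  Let $U_i$ be the
union of the open stars of the vertices whose words contain $i$.  This is
an open subset of the plane.

The vertices of a simplex in the subdivision are the barycenters of a
chain of simplices of $\Delta$.  Since the sets $D_i$ are closed, the
words of these vertices form a chain under inclusion.  With respect to
$U_1,\ldots,U_n$, each point of the open simplex has the largest word of
this chain.  So the two families have the same code, and $U_\sigma$ is the
union of the open stars of the vertices in $D_\sigma$.  After subdivision,
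$D_\sigma$ is a full subcomplex, and therefore it is a deformation retract
of this union.
\end{proof}

Let $W$ be a witness on $P$.  We define its {\em filled region} $D_i$ as
the drawing of $W_i$ together with all points inside cycles of $W_i$.
This is a compact polygonal set, and its complement is the unbounded face
of $W_i$.  As usual, $D_\sigma=\bigcap_{i\in\sigma}D_i$.

\begin{lemma}\label{lem:filled}
For each nonempty $\sigma$, the set $D_\sigma$ is the union of the cells
of $W$ whose words contain $\sigma$.  It is contractible if some member of
$P$ contains $\sigma$, and otherwise it is empty.
\end{lemma}
\begin{proof}
It suffices to prove the first assertion for $D_i$.  By (W2), a vertex
lies in $D_i$ exactly when it belongs to $W_i$.  If an open edge meets the
inside of a cycle of $W_i$, then both its ends are on or inside that
cycle, and so the edge belongs to $W_i$.  Each face is entirely inside or
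entirely outside each cycle, so for faces the assertion is the definition.

It follows that $D_\sigma$ consists of $W_\sigma$ and some bounded faces
of $W$.  Since $D_\sigma$ is closed, the boundaries of these faces lie in
$W_\sigma$.  Thus $D_\sigma$ is empty if $W_\sigma$ is empty, and
otherwise it is connected by (W1).  Its complement is also connected,
because it is the union of the unbounded faces of the graphs $W_i$ with
$i\in\sigma$, and these faces have a common point.  A nonempty compact
connected polygonal set with connected complement is contractible: it
collapses to a connected plane graph with one face, which is a tree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Triangulate a large triangle so that the drawing of $W$ is a subcomplex in
its interior.  By Lemma~\ref{lem:filled}, the filled regions are
subcomplexes with contractible nonempty intersections, their code is
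$\code(W)$, and the facets of their nerve are the maximal members of $P$.
Now apply Lemma~\ref{lem:thicken}.
\end{proof}

\subsection{From a Cover to a Witness}\label{subsec:towitness}

Throughout this subsection, fix a good cover $U_1,\ldots,U_n$ with nerve
$K$ and code $C$, and a set $P\subseteq C$ containing all facets.  We
first draw a finite graph in the cover, with no control on its size.  Then
we show that a smallest graph with the same combinatorial properties is
the witness we want.

\begin{definition}
A {\em sketch} is a finite plane multigraph, with a label
$\lambda(\cdot)\subseteq[n]$ on each vertex and each edge, such that:
\begin{itemize}
\item[\rm(S1)] Every vertex label is in $C$, and the label of an edge is
  contained in the labels of its ends.  For each $c\in P$, one vertex with
  label $c$ is designated as {\em pinned}.
\item[\rm(S2)] For every nonempty $\sigma$, the vertices and edges whose
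  labels contain $\sigma$ form an empty or connected graph.
\item[\rm(S3)] If $i$ is in the label of every edge of a cycle, then $i$
  is in the label of every vertex inside that cycle.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:sketch}
A sketch exists.
\end{lemma}
\begin{proof}
For each $c\in P$, pin one point whose word is $c$.  Every nonempty
$U_\sigma$ contains a pinned point, since $\sigma$ lies in a facet.  Also,
any two points of $U_\sigma$ are joined by a polygonal path in $U_\sigma$,
since this set is open and connected.

We draw paths in rounds $0,1,\ldots,n$.  Let $\Gamma_j$ be the
straight-line plane graph drawn by the end of round $j$.  Its vertices are
the pinned points, the ends of all segments drawn so far, and the points
where these segments cross.
\begin{itemize}
\item In round $0$, for each nonempty $\sigma$ and each two pinned points
  in $U_\sigma$, we join the points by a polygonal path in $U_\sigma$.
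\item In round $j\geq1$, for each vertex $x$ of $\Gamma_{j-1}$ with
  $|w(x)|=j$, we join $x$ to a pinned point by a polygonal path in
  $U_{w(x)}$.
\end{itemize}
Each $\Gamma_j$ is finite, and all its vertices have nonempty words.

We claim that every vertex $x$ of $\Gamma_n$ is joined to a pinned point
by a path of $\Gamma_n$ lying in $U_{w(x)}$.  Let $j=|w(x)|$.  If $x$ is a
vertex of $\Gamma_{j-1}$, then round $j$ provides the path.  Otherwise $x$
first becomes a vertex in some round $r\geq j$.  So $x$ lies on a path
drawn in that round, within a set $U_\sigma$ with $|\sigma|=r$.  Then
$\sigma\subseteq w(x)$, which forces $\sigma=w(x)$.  The remainder of that
path proves the claim.

Label each vertex of $\Gamma_n$ by its word, and label each edge by the
set of those $i$ such that $U_i$ contains the closed edge.  Then (S1) is
clear.  For (S2), the claim joins each vertex in $U_\sigma$ to a pinned
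point within $U_\sigma$, and round $0$ joins those pinned points to each
other.  For (S3), a cycle lying in $U_i$ is null-homotopic in $U_i$, and
so it has winding number zero around each point outside $U_i$.  Hence
every point inside the cycle belongs to $U_i$.
\end{proof}

An edge $e$ of a sketch is {\em redundant} if $\lambda(e)=\emptyset$, or
if its ends are joined by a path that avoids $e$ and whose edge labels all
contain $\lambda(e)$.  The path may be trivial, so loops are redundant.
Deleting a redundant edge leaves a sketch.

\begin{lemma}\label{lem:minimal}
Let $W$ be a sketch with the fewest edges.  Then the following hold:
\begin{enumerate}
\item $W$ is simple, and each edge $xy$ has label
  $\lambda(x)\cap\lambda(y)$.
\item Every vertex of $W$ is pinned.
\end{enumerate}
\end{lemma}
\begin{proof}
No edge of $W$ is redundant.  Let $e$ be an edge with ends $x$ and $y$,
and let $\rho=\lambda(x)\cap\lambda(y)$; then $\rho$ contains the nonempty
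set $\lambda(e)$.  By (S2), some path from $x$ to $y$ has $\rho$ in all
its edge labels.  This path must use $e$, or else $e$ would be redundant.
So $\lambda(e)=\rho$.  In particular, parallel edges would have equal
labels and would be redundant.  This proves Statement~1.

For Statement~2, suppose that a vertex $x$ is not pinned.  Some pinned
vertex has a label containing $\lambda(x)$.  So by (S2) with
$\sigma=\lambda(x)$, there is an edge $e=xy$ with
\[ \lambda(e)=\lambda(x)\subseteq\lambda(y). \]
Contract $e$ by sliding $x$ to $y$, changing the drawing only in a thin
neighborhood of $e$.  The merged vertex keeps the label of $y$, and it is
pinned if $y$ was.  All remaining edges keep their labels.  We check that
the result is a sketch, which contradicts the choice of $W$.

Condition (S1) holds because $\lambda(x)\subseteq\lambda(y)$.  For (S2),
consider the subgraph defined by $\sigma$.  If $\sigma\subseteq\lambda(x)$,
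then we have contracted one of its edges.  Otherwise it contains neither
$x$ nor any edge at $x$, and it is unchanged.

For (S3), let $Z'$ be a cycle of the new graph whose edge labels all
contain $i$.  Its edges, together with $e$ if necessary, form a cycle $Z$
of $W$.  We need $e$ only if one of these edges was incident to $x$, and
in that case $i\in\lambda(x)=\lambda(e)$.  So all edge labels of $Z$
contain $i$.  Any vertex inside $Z'$ was already inside $Z$, where we
identify the merged vertex with $y$.  Hence its label contains $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Take $W$ as in Lemma~\ref{lem:minimal}, and identify each vertex with its
label.  Then $W$ is a simple plane graph on $P$, the subgraph in (S2) is
the induced subgraph $W_\sigma$, and conditions (S2) and (S3) become (W1)
and (W2).  So $W$ is a witness.  By Theorem~\ref{thm:main}(1), $\code(W)$
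is the code of a good cover with nerve $K$.  Therefore it contains $M(K)$
by Fact~\ref{fac:mand}, and of course it contains $P$.

It remains to show that no other word occurs.  Consider any nonempty word
$\rho$ of a cell; we have $\rho\in K$.  Using the filled regions of $W$,
define
\[ B_\rho=\bigcup_{j\notin\rho}D_{\rho\cup\{j\}}. \]
By Lemma~\ref{lem:filled}, this is the union of the cells whose words
strictly contain $\rho$.  By the same lemma, the sets in this union have
contractible nonempty intersections, and their nerve is the link of
$\rho$.  So if $\rho\notin M(K)$, then $B_\rho$ is contractible.  Now
suppose that $\rho\notin P\cup M(K)$.  We rule out edges first, and then
faces.

\case{1} $\rho$ is the word of an edge $e$.  The ends of $e$ are in $P$,
so they strictly contain $\rho$.  Thus they belong to the graph
$\bigcup_{j\notin\rho}W_{\rho\cup\{j\}}$, while $e$ does not.  This graph
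is connected, since it is a union of connected graphs whose nerve is again
the link of $\rho$.  So $e$ is redundant, a contradiction.

\case{2} $\rho$ is the word of a face $f$.  Then $f$ is bounded, and every
vertex and edge on its boundary has a word containing $\rho$.  By Case~1
these words are in $P\cup M(K)$, so they contain $\rho$ strictly.  Thus
$B_\rho$ contains the boundary of $f$, but it is disjoint from $f$.  This
is a contradiction, since a compact contractible polygonal set does not
separate the plane.
\end{proof}

\subsection{Size Bounds}

We may draw any witness on $P$ with straight edges and with integer
coordinates of size $O(|P|)$.  To see this, surround it by a triangle, add
edges to get a simple triangulation with that outer face, and apply the
grid drawing theorem of de Fraysseix, Pach, and Pollack~\cite{FPP90}.
This preserves the embedding, and so it preserves the witness conditions
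and all the words.  The triangulation has $2|P|+1$ bounded faces, and
barycentric subdivision multiplies this number by six.  So
Lemma~\ref{lem:thicken} gives:

\begin{corollary}\label{cor:size}
Suppose a nerve with $m$ facets, or a code with $m$ words, is realized by
a good cover.  Then it is realized by a good cover whose sets are unions
of open simplices of one triangulation with at most $12m+6$ triangles.
\end{corollary}

For problems where the facets are not listed in the input, we also need to
bound their number.  A crude bound suffices.

\begin{lemma}\label{lem:facets}
The nerve of a good cover with $n$ sets has at most $7n^6$ facets.
\end{lemma}
\begin{proof}
Let $W$ be a witness on the $m$ facets.  Since $W$ is simple and planar,
it has at most $3m$ edges, and so at least $m/7$ of its vertices have
degree at most~$6$.  Let $x$ be such a vertex.  For each neighbor $y$ of
$x$, choose an index in $x\setminus y$; this is possible because facets
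are incomparable.  If $x$ has no neighbor, choose any one index of $x$.
Let $\tau$ be the set of chosen indices.  Then $x$ is an isolated vertex
of $W_\tau$, and so by (W1) it is the only facet containing $\tau$.  There
are at most $n^6$ nonempty sets of at most six indices, hence
$m/7\leq n^6$.
\end{proof}

\section{Recognizing Nerves and Codes}\label{sec:recog}

A {\em term} is built from the symbols $U_1,\ldots,U_n$ by union,
intersection, and complement.  A {\em formula} is a Boolean combination of
statements $t=\emptyset$, where each $t$ is a term.  We consider three
problems:
\begin{itemize}
\item The {\em nerve problem}: given a complex by its list of facets, is
  it the nerve of a good cover?
\item The {\em code problem}: given a list of words, is it the code of a
  good cover?
\item The {\em inference problem}: given a formula, is it satisfied by
  some good cover of bounded sets?
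\end{itemize}
The last problem allows partial information.  For example, it includes
deciding whether a graph is the intersection graph of a good cover.

\begin{theorem}\label{thm:npc}
All three problems are NP-complete.  The nerve problem remains so for
two-dimensional complexes, and the code problem remains so for words of
size at most three.
\end{theorem}

\subsection{Checking a Witness}

Suppose we are given a set $P$ and a straight-line drawing of a graph $W$
on $P$, with small integer coordinates.  We can check in polynomial time
that the drawing is plane.  Condition (W1) mentions exponentially many
sets $\sigma$, but it is equivalent to the following: any two vertices $x$
and $y$ with $x\cap y\neq\emptyset$ are joined by a path in $W_{x\cap y}$.
Indeed, such a path lies in every $W_\sigma$ that contains both $x$ and
$y$.  To check (W2), we compute the unbounded face of each $W_i$, and we
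verify that it contains all vertices not in $W_i$.  The same computation
gives the words of the faces of $W$.  So in polynomial time we can decide
whether $W$ is a witness, and compute $\code(W)$.  By
Corollary~\ref{cor:char}, the nerve problem and the code problem are in
NP.

\begin{lemma}
The inference problem is in NP.
\end{lemma}
\begin{proof}
Whether a point belongs to a term depends only on its word, and for
bounded sets the empty word always occurs.  So the truth of a formula
depends only on the code, and it is easy to evaluate from the code.  Our
certificate is a witness $W$ such that $\code(W)$ satisfies the formula.
By Theorem~\ref{thm:main}(1), such a certificate proves satisfiability.

Conversely, suppose a good cover with code $C$ satisfies a formula with
$s$ statements $t=\emptyset$.  Let $P$ consist of the facets, together
with one word of $C$ satisfying $t$ for each of these terms $t$ that has
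such a word.  By Lemma~\ref{lem:facets}, $|P|\leq 7n^6+s$.
Theorem~\ref{thm:main}(2) gives a witness $W$ on $P$ with
$P\subseteq\code(W)\subseteq C$.  Each of the $s$ statements has the same
truth value for $\code(W)$ as for $C$, and so $W$ is a certificate of
polynomial size.
\end{proof}

\subsection{Hardness}

We reduce from the {\em betweenness problem}, which is
NP-complete~\cite{O79}.  Its input is a finite set $A$ and a list of $k$
triples $(a,b,c)$ of distinct elements.  The question is whether some
linear order of $A$ puts $b$ between $a$ and $c$ for every listed triple.

We construct a complex $K$.  Its {\em frame} is the graph obtained from a
wheel by subdividing every edge once.  The original rim vertices of the
wheel are the {\em ports}; in cyclic order, they are
\[ N,\ R_0,R_1,\ldots,R_{3k},\ S,\ L_{3k},\ldots,L_1,L_0. \]
Besides the frame vertices, $K$ has the {\em inner} vertices $X_a$ for
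$a\in A$, and $H_0,\ldots,H_{3k}$.  Let $\pi$ be the permutation of
$\{0,\ldots,3k\}$ that exchanges $3t-2$ with $3t$ for $1\leq t\leq k$, and
fixes the other numbers.  The facets of $K$ are:
\begin{enumerate}
\item The edges of the frame.
\item The pairs $\{X_a,N\}$ and $\{X_a,S\}$ for each $a$, and the pairs
  $\{H_j,L_j\}$ and $\{H_j,R_{\pi(j)}\}$ for each $j$.
\item For each $t$, where $(a,b,c)$ is the $t$-th listed triple, the three
  triangles
  \[ \{H_{3t-2},H_{3t-1},X_a\},\quad \{H_{3t-2},H_{3t},X_b\},\quad
     \{H_{3t-1},H_{3t},X_c\}. \]
\item Every pair $\{H_j,X_a\}$ that lies in none of these triangles.
\end{enumerate}
Note that two vertices of $K$ lie together in at most one facet.  Let $C$
consist of the facets of $K$ and all singletons.

\begin{lemma}\label{lem:yes}
If the required order exists, then some good cover has code $C$, and hence
nerve $K$.
\end{lemma}
\begin{proof}
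Draw the frame in the plane so that its rim bounds a rectangular face, and
represent each frame vertex by the closed star of its half-edges.  We
arrange that the stars of $N$ and $S$ contain the top and bottom sides of
the rectangle.  The ports $L_j$ lie on the left side and the ports $R_j$
on the right side, with $j$ increasing downward.  Draw the sets $X_a$ as
disjoint vertical segments from top to bottom, in the given order.  Draw
$H_0$ as a segment from $L_0$ to $R_0$.

The $t$-th triple $(a,b,c)$ gets its own horizontal band.  In it we draw
$H_{3t-2}$, $H_{3t-1}$, and $H_{3t}$ as polygonal curves moving from left
to right.  The first two cross on $X_a$, the first and third cross on
$X_b$, and the last two cross on $X_c$; they meet nowhere else.  The
curves reach these segments in the order $a,b,c$ or $c,b,a$.  In either
case each crossing exchanges two curves that are adjacent at that moment,
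and the three curves finish in reverse order, as $\pi$ requires.

Every set drawn is a tree, any two share at most one point, and their code
is $C$.  Now apply Lemma~\ref{lem:thicken}.
\end{proof}

For the converse, suppose $K$ is the nerve of a good cover, and let $W$ be
a witness on its facets.  For each vertex $v$ of $K$, the graph $W_v$ is
connected; two such graphs meet exactly when some facet contains both
vertices.  An {\em inner subgraph} is a connected subgraph of the union of
the graphs $W_v$ with $v$ inner.  It {\em touches} a port $p$ if it meets
$W_p$.

\begin{claim}\label{cla:cross}
Let $p,q,r,s$ be four ports in this cyclic order.  Suppose an inner
subgraph $Y$ touches $p$ and $r$ but neither $q$ nor $s$, and an inner
subgraph $Y'$ touches $q$ and $s$ but neither $p$ nor $r$.  Then $Y$ and
$Y'$ share a vertex.
\end{claim}
\begin{proof}
By the van Kampen--Flores theorem~\cite{M03}, every continuous map from
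$K_5$ to the plane sends some two vertex-disjoint edges to intersecting
curves.  We define such a map on the $K_5$ with vertices $p,q,r,s$ and the
hub of the wheel.  Send each of these vertices $v$ to a vertex of $W_v$.
Eight edges of $K_5$ correspond to paths of the frame, namely four spokes
and four arcs of the rim.  Send each such edge to a walk in the union of
the graphs $W_v$, for $v$ on that frame path.  Send $pr$ to a walk in
$W_p\cup Y\cup W_r$, and send $qs$ to a walk in $W_q\cup Y'\cup W_s$.

Because the wheel was subdivided, two disjoint frame paths among these
eight have no edge between them, and so their walks are disjoint.  No
facet contains both an inner vertex and a frame vertex other than a port.
Hence the walk for $pr$ avoids the walks for the spokes to $q$ and $s$,
and similarly for $qs$.  The only remaining pair of vertex-disjoint edges
is $pr$ and $qs$.  Their walks can meet only in $Y\cap Y'$.
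\end{proof}

\begin{lemma}\label{lem:no}
If $K$ is the nerve of a good cover, then the required order exists.
\end{lemma}
\begin{proof}
For each $a\in A$, choose a path $V_a$ in $W_{X_a}$ from the vertex
$\{X_a,N\}$ to the vertex $\{X_a,S\}$.  These paths are pairwise disjoint.
For each $j$, choose a path $Q_j$ in $W_{H_j}$ from $\{H_j,L_j\}$ to
$\{H_j,R_{\pi(j)}\}$.  By Claim~\ref{cla:cross} with the ports
$L_j,N,R_{\pi(j)},S$, the path $Q_j$ meets $V_a$.  They meet only once, at
the unique facet containing both $H_j$ and $X_a$.

Order $A$ as $Q_0$ meets the paths $V_a$.  We claim that every $Q_j$ meets
them in this same order.  Otherwise, for some $a$ and $b$, the path $Q_j$
meets $V_a$ before $V_b$, while $Q_0$ meets $V_a$ after $V_b$.  Follow
$Q_j$ from its start to $V_a$, move along the interior of $V_a$ to $Q_0$,
and follow $Q_0$ to its end.  This inner subgraph touches $L_j$ and $R_0$,
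it touches neither $N$ nor $S$, and it avoids $V_b$.  That contradicts
Claim~\ref{cla:cross}.

Now let $(a,b,c)$ be the $t$-th triple.  The paths $Q_{3t-2}$ and $Q_{3t}$
meet $V_b$ at the same vertex.  The path $Q_{3t-1}$ can meet $Q_{3t-2}$
only on $V_a$, and it can meet $Q_{3t}$ only on $V_c$.  Suppose $b$
precedes both $a$ and $c$.  Then the initial parts of $Q_{3t-2}$ and
$Q_{3t}$, up to $V_b$, form an inner subgraph that avoids $Q_{3t-1}$.
This contradicts Claim~\ref{cla:cross} with the ports
$L_{3t},L_{3t-1},L_{3t-2},R_{3t-1}$.  If $b$ follows both $a$ and $c$,
then the final parts of the two paths give the same contradiction with the
ports $R_{3t-2},R_{3t-1},R_{3t},L_{3t-1}$.  So $b$ lies between $a$
and~$c$.
\end{proof}

By Lemmas~\ref{lem:yes} and~\ref{lem:no}, the complex $K$ and the list $C$
give reductions to the nerve problem and the code problem, respectively.
For the inference problem, we state for each nonempty set $\sigma$ of at
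most four vertices whether $U_\sigma$ is empty, according to $K$.  This
formula has polynomial size, and it says exactly that the nerve is $K$.
The cover in Lemma~\ref{lem:yes} is bounded, and so this is a reduction
too.  This completes the proof of Theorem~\ref{thm:npc}.

\section{Concluding Remarks}

The connectivity of the intersections is what makes the witness small.  In
Lemma~\ref{lem:minimal}, it lets us slide every unpinned vertex into a
neighbor that already belongs to all the same regions.  A crossing of two
arbitrary curves need not have such a neighbor, and indeed string graphs
admit no analogue of Corollary~\ref{cor:size}~\cite{KM91}.

Our method does not settle dimension three.  In the plane, a graph records
the connectivity of the regions, and filling in its cycles recovers
contractibility.  In space the fillings are not determined by the graph,
and we do not know how to bound their complexity.

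Finally, searching through all witnesses solves the nerve problem for $m$
facets in time $2^{O(m\log m)}n^{O(1)}$.  It would be interesting to know
whether $2^{O(m)}n^{O(1)}$ is possible.

\begin{thebibliography}{99}

\bibitem{B95} A.~Bj\"orner.  Topological methods.  In {\em Handbook of
Combinatorics}, Elsevier, 1995, 1819--1872.

\bibitem{BJ23} B.~Bukh and R.~A. Jeffs.  Planar convex codes are
decidable.  {\em SIAM J. Discrete Math.} 37 (2023).

\bibitem{CFS19} A.~Chen, F.~Frick, and A.~Shiu.  Neural codes,
decidability, and a new local obstruction to convexity.  {\em SIAM J.
Appl. Algebra Geom.} 3 (2019).

\bibitem{CGP} Z.-Z. Chen, M.~Grigni, and C.~H. Papadimitriou.  Map graphs.
Preprint, 1999; see also {\em J. ACM} 49 (2002).

\bibitem{C17} C.~Curto, E.~Gross, J.~Jeffries, K.~Morrison, M.~Omar,
Z.~Rosen, A.~Shiu, and N.~Youngs.  What makes a neural code convex?
{\em SIAM J. Appl. Algebra Geom.} 1 (2017).

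\bibitem{FPP90} H.~de Fraysseix, J.~Pach, and R.~Pollack.  How to draw a
planar graph on a grid.  {\em Combinatorica} 10 (1990).

\bibitem{GI14} C.~Giusti and V.~Itskov.  A no-go theorem for one-layer
feedforward networks.  {\em Neural Comput.} 26 (2014).

\bibitem{JP87} D.~S. Johnson and H.~O. Pollak.  Hypergraph planarity and
the complexity of drawing Venn diagrams.  {\em J. Graph Theory} 11 (1987).

\bibitem{K91} J.~Kratochv\'{\i}l.  String graphs II: Recognizing string
graphs is NP-hard.  {\em J. Combin. Theory Ser. B} 52 (1991).

\bibitem{KM91} J.~Kratochv\'{\i}l and J.~Matou\v{s}ek.  String graphs
requiring exponential representations.  {\em J. Combin. Theory Ser. B} 53
(1991).

\bibitem{M03} J.~Matou\v{s}ek.  {\em Using the Borsuk--Ulam Theorem}.
Springer, 2003.

\bibitem{O79} J.~Opatrny.  Total ordering problem.  {\em SIAM J. Comput.}
8 (1979).

\bibitem{RR20} R.~Raman and S.~Ray.  Constructing planar support for
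non-piercing regions.  {\em Discrete Comput. Geom.} 64 (2020).

\bibitem{SSS03} M.~Schaefer, E.~Sedgwick, and D.~\v{S}tefankovi\v{c}.
Recognizing string graphs in NP.  {\em J. Comput. System Sci.} 67 (2003).

\bibitem{T12} M.~Tancer.  A counterexample to Wegner's conjecture on good
covers.  {\em Discrete Comput. Geom.} 47 (2012).

\bibitem{T13} M.~Tancer.  Intersection patterns of convex sets via
simplicial complexes: a survey.  In {\em Thirty Essays on Geometric Graph
Theory}, Springer, 2013.

\bibitem{TT13} M.~Tancer and D.~Tonkonog.  Nerves of good covers are
algorithmically unrecognizable.  {\em SIAM J. Comput.} 42 (2013).

\end{thebibliography}

\end{document}
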